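\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmu}{\bm{\mu}}
\DeclareMathOperator{\Frac}{Frac}

\title{Parameter identifiability and input-output equations:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

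\begin{document}
\maketitle

\begin{abstract}
A function of the parameters of an ODE model is structurally identifiable if
exact input and output data generically determine its value. Ovchinnikov,
Pogudin, and Thompson related this property to the input-output equations of
the model by proving that
\begin{itemize}
\item every identifiable function is input-output identifiable;
\item the converse holds in the absence of rational first integrals;
\item the input-output identifiable functions are the rational expressions in
the coefficients of a monic characteristic presentation.
\end{itemize}
This note gives simpler proofs of all three statements in full generality. The
proofs start from the analytic definition of identifiability and quote only
textbook results.
\end{abstract}

\section{Introduction}

Before fitting an ODE model to data, one wants to know which functions of its
parameters could be recovered if the data were perfect. Such functions are
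called identifiable. A common way to look for them, originating in~\cite{Ollivier},
is to eliminate the state variables and collect the coefficients of the
resulting input-output (IO) equations. The functions found in this way are
called IO-identifiable, and they can fail to be
identifiable~\cite{HOPY,OPPS21}.

The relation between the two notions was established by Ovchinnikov, Pogudin,
and Thompson \cite[Theorems~4.2 and~4.7, Corollary~5.7]{OPT}. Their argument
imports an algebraic criterion for the identifiability of a single parameter
from \cite[Proposition~3.4]{HOPY} and extends it to functions through an
auxiliary model. It then uses automorphisms of an algebraic closure, primality
of ideals over that closure, an infinite reduced row echelon form, Wronskians,
generators of minimal support, and the uniqueness theorem for characteristic
presentations~\cite{BL}. The later treatments known to us keep these
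ingredients. The papers \cite{OPPS21,OPPS22,DPR} define identifiability
algebraically and refer to~\cite{HOPY} for the equivalence with the analytic
definition, and the version for PDEs in~\cite{BHOPRS} follows the proofs
of~\cite{OPT}.

Our proofs rest on one elementary fact: an ideal is defined over a subfield
exactly when it contains the coordinates of its elements in a basis over that
subfield (Lemma~\ref{lem:coord}). Each result comes from a choice of basis:
\begin{itemize}
\item an identifiable function $h$ is IO-identifiable
(Theorem~\ref{thm:implies}): use a basis containing $1$ and $h$;
\item without rational first integrals, the converse holds
(Theorem~\ref{thm:converse}): use a basis that stays independent over the field
of inputs and outputs;
\item a monic characteristic presentation yields generators of the
IO-identifiable functions (Theorem~\ref{thm:charset}): use a basis
containing~$1$.
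\end{itemize}
We also prove the algebraic criterion itself, directly for functions
(Proposition~\ref{prop:criterion}), so no result of \cite{OPT} or~\cite{HOPY}
is assumed. Of the tools listed above, only a single field automorphism
remains. The textbook algebra we use is Hilbert's basis theorem and the facts
stated below as (F1)--(F3). Earlier sources of the ideas are credited where
they are used.

Section~\ref{sec:def} recalls the two definitions, and Section~\ref{sec:crit}
proves the criterion. The two notions are compared in
Section~\ref{sec:compare}. Characteristic sets are treated in
Section~\ref{sec:char}.

\section{Definitions of identifiability}\label{sec:def}

\subsection{Identifiability}

Let $\bmu=(\mu_1,\ldots,\mu_\lambda)$ be the parameters,
$\bx=(x_1,\ldots,x_n)$ the states, $\by=(y_1,\ldots,y_m)$ the outputs, and
$\bu=(u_1,\ldots,u_\kappa)$ the inputs, where $\kappa=0$ is allowed. The model
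is
\[
\Sigma=\begin{cases}
\bx'=\mathbf{f}(\bx,\bmu,\bu)/Q(\bx,\bmu,\bu),\\
\by=\mathbf{g}(\bx,\bmu,\bu)/Q(\bx,\bmu,\bu),
\end{cases}
\]
where $Q\neq0$ and the entries of $\mathbf f$ and $\mathbf g$ belong to
$\CC[\bx,\bmu,\bu]$. For a field $L$, we write $L\{\bu\}$ for the polynomial
ring over $L$ in the variables $u_i^{(j)}$, $j\geqslant0$, and similarly for
other tuples. Its derivation kills $L$ and sends $u_i^{(j)}$ to $u_i^{(j+1)}$.

\begin{notation}[Analytic notation]\leavevmode
\begin{enumerate}[(a)]
\item $\cO$ is the ring of germs of complex analytic functions at $t=0$. It is
an integral domain.
\item $\Omega$ is the set of triples
$\omega=(\hat\bx,\hat\bmu,\hat\bu)\in\CC^n\times\CC^\lambda\times\cO^\kappa$
with $Q(\hat\bx,\hat\bmu,\hat\bu(0))\neq0$. Such a triple determines a unique
analytic solution of $\Sigma$ with initial state $\hat\bx$, parameters
$\hat\bmu$, and input $\hat\bu$. Its $\by$-part is the \emph{output}
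of~$\omega$.
\item For $h=h_1/h_2\in\CC(\bx,\bmu)$ in lowest terms, $\Omega_h$ consists of
the $\omega\in\Omega$ with $h_2(\hat\bx,\hat\bmu)\neq0$. For these, we put
$h(\omega)=h(\hat\bx,\hat\bmu)$.
\end{enumerate}
\end{notation}

\begin{definition}[Identifiability]\label{def:id}
A function $h\in\CC(\bx,\bmu)$ is \emph{identifiable} if there are nonzero
$a\in\CC[\bx,\bmu]$ and $b\in\CC\{\bu\}$ with the following property. Whenever
$\omega=(\hat\bx,\hat\bmu,\hat\bu)\in\Omega_h$ satisfies
\begin{equation}\label{eq:generic}
a(\hat\bx,\hat\bmu)\neq0\quad\text{and}\quad b(\hat\bu)|_{t=0}\neq0,
\end{equation}
every $\tilde\omega\in\Omega_h$ with the same input and output as $\omega$ has
$h(\tilde\omega)=h(\omega)$.
\end{definition}

This is \cite[Definition~2.2]{OPT}, with the Zariski open sets $\Theta$ and $U$
of that definition written out as~\eqref{eq:generic}. Nothing is lost, because
$\Theta$ and $U$ can always be shrunk to sets of this form.

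\subsection{IO-identifiability}

\begin{notation}[Differential ideals]\leavevmode
\begin{enumerate}[(a)]
\item For a subset $G$ of a ring with a derivation, $[G]$ is the ideal
generated by the elements of $G$ and all their derivatives.
\item $K=\CC(\bmu)$, and $I_\Sigma$ is the ideal of all $p\in K\{\bx,\by,\bu\}$
such that $Q^\ell p\in[Q\bx'-\mathbf f,\,Q\by-\mathbf g]$ for some $\ell$. The
ideal of IO-equations is $J=I_\Sigma\cap K\{\by,\bu\}$.
\item Let $\CC\subset L\subset K$ be a field. An ideal of $K\{\by,\bu\}$ is
\emph{defined over $L$} if it is generated by elements of $L\{\by,\bu\}$.
\end{enumerate}
\end{notation}

\begin{definition}[IO-identifiability, {\cite[Definition~2.5]{OPT}}]
Let $k$ be the smallest field between $\CC$ and $K$ over which $J$ is defined.
The elements of $k$ are called \emph{IO-identifiable}.
\end{definition}

It is convenient to have an explicit description of the quotient by $I_\Sigma$.

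\begin{notation}[The fields of the model]
Let $R=\CC\{\bu\}[\bx,\bmu,1/Q]$ and $\F=\Frac R$. Extend the derivation of
$\CC\{\bu\}$ to a derivation $D$ of $R$ and $\F$ by $D\bmu=0$ and
$D\bx=\mathbf f/Q$. Let $p\mapsto\bar p$ be the differential $K$-algebra
homomorphism $K\{\bx,\by,\bu\}\to\F$ given by
\[
\bx\mapsto\bx,\qquad \bu\mapsto\bu,\qquad \by\mapsto\mathbf g/Q.
\]
Let $\E\subset\F$ be the fraction field of the image of $\CC\{\by,\bu\}$. It is
closed under $D$.
\end{notation}

The kernel of $p\mapsto\bar p$ is $I_\Sigma$ (cf.\ \cite[Lemmas~3.1
and~3.2]{HOPY}). Indeed, it contains $I_\Sigma$ by construction. Conversely,
given $p$, use $Q\by-\mathbf g$, $Q\bx'-\mathbf f$, and their derivatives to
eliminate first all $y_i^{(j)}$ and then all $x_i^{(j)}$ with $j\geqslant1$,
starting from the highest order. This gives $Q^\ell p\equiv r$ modulo
$[Q\bx'-\mathbf f,\,Q\by-\mathbf g]$ with $r\in K\{\bu\}[\bx]$. If $\bar p=0$,
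then $r=\bar r=0$, so $p\in I_\Sigma$. Therefore
\[
\F=\Frac\bigl(K\{\bx,\by,\bu\}/I_\Sigma\bigr)
\quad\text{and}\quad
J=\{p\in K\{\by,\bu\}\mid\bar p=0\}.
\]
In particular, $J$ is a prime differential ideal.

\section{Technical result: from the analytic definition to fields}\label{sec:crit}

The following criterion is \cite[Proposition~3.1]{OPT}, where it is deduced
from \cite[Proposition~3.4]{HOPY}.

\begin{proposition}\label{prop:criterion}
A function $h\in\CC(\bx,\bmu)$ is identifiable if and only if $h\in\E$.
\end{proposition}

We will use two standard facts.
\begin{enumerate}[leftmargin=.5in]
\item[(F1)] If $\E\subset\F$ are fields of characteristic zero and
$h\in\F\setminus\E$, then some automorphism of the algebraic closure
$\F^{\mathrm{alg}}$ fixes $\E$ pointwise and moves $h$
\cite[Theorem~9.29]{Milne}.
\item[(F2)] Let $A\subset B$ be integral domains, with $B$ a finitely generated
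$A$-algebra, and let $0\neq v\in B$. Then there is $0\neq c\in A$ such that
every homomorphism $A\to\CC$ not killing $c$ extends to a homomorphism
$B\to\CC$ not killing $v$ \cite[Proposition~5.23]{AM}. The ring $A$ need not be
Noetherian.
\end{enumerate}

Condition~\eqref{eq:generic} restricts $(\hat\bx,\hat\bmu)$ and $\hat\bu$
separately, while the denominator of an element of $\E$ usually mixes them. The
next lemma separates the variables.

\begin{lemma}\label{lem:product}
For every nonzero $q\in R$, the ideal $[q]\subset R$ contains a product $ab$
with $0\neq a\in\CC[\bx,\bmu]$ and $0\neq b\in\CC\{\bu\}$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by $q,Dq,D^2q,\ldots$ in the Noetherian ring
$(\Frac\CC\{\bu\})[\bx,\bmu,1/Q]$, and put
$\partial_{i,j}=\partial/\partial u_i^{(j)}$. For all large $j$, the derivation
$\partial_{i,j}$ kills a fixed finite generating set of $I$, so it preserves
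$I$. Moreover,
\[
\partial_{i,j}=\partial_{i,j+1}D-D\,\partial_{i,j+1}\qquad(j\geqslant0).
\]
Indeed, both sides are derivations, and they agree on every variable because
$\mathbf f/Q$ involves no proper derivative of $\bu$. Since $D$ preserves $I$,
descending induction on $j$ shows that every $\partial_{i,j}$ preserves~$I$.

The ideal $I$ contains a nonzero element of $\CC\{\bu\}[\bx,\bmu]$, namely
$Q^\ell q$ for large $\ell$. Let $a$ be such an element of least total degree.
Then $\partial_{i,j}a=0$ for all $i$ and $j$, so $a\in\CC[\bx,\bmu]$. Clearing
denominators in the relation $a\in I$ gives $ab\in[q]$ for some nonzero
$b\in\CC\{\bu\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Write $h=h_1/h_2$ in lowest terms and put $S=R[1/h_2]$. For
$\omega\in\Omega_h$, substituting the solution determined by $\omega$ gives a
differential homomorphism $S\to\cO$, $r\mapsto r_\omega$. Note that
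$h_\omega(0)=h(\omega)$.

\emph{Suppose that $h\in\E$.} Then $qh=w$ for some $q\neq0$ and $w$ in the
image of $\CC\{\by,\bu\}$, which lies in $R$. Take $a$ and $b$ from
Lemma~\ref{lem:product}, and let $\omega\in\Omega_h$
satisfy~\eqref{eq:generic}. Then $(ab)_\omega\neq0$, and $ab\in[q]$ forces
$q_\omega\neq0$. If $\tilde\omega\in\Omega_h$ has the same input and output as
$\omega$, then $q_{\tilde\omega}=q_\omega$ and $w_{\tilde\omega}=w_\omega$.
Hence $q_\omega h_{\tilde\omega}=q_\omega h_\omega$. Cancelling $q_\omega$ and
setting $t=0$ gives $h(\tilde\omega)=h(\omega)$.

\emph{Suppose that $h\notin\E$,} and let nonzero $a\in\CC[\bx,\bmu]$ and
$b\in\CC\{\bu\}$ be arbitrary. Take an automorphism $\sigma$ as in (F1). It
fixes $\CC\{\bu\}$, so the subring $B\subset\F^{\mathrm{alg}}$ generated by $S$
and $\sigma(S)$ is a finitely generated $\CC\{\bu\}$-algebra. Apply (F2) to
\[
v=ab\,(h-\sigma h)
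\]
to obtain $c\in\CC\{\bu\}$. Since $c$ involves finitely many variables, there is
a tuple $\hat\bu$ of polynomials in $t$ with $c(\hat\bu)|_{t=0}\neq0$. The map
$r\mapsto r(\hat\bu)|_{t=0}$ on $\CC\{\bu\}$ then extends to
$\varphi\colon B\to\CC$ with $\varphi(v)\neq0$. Put
\[
\omega=\bigl(\varphi(\bx),\varphi(\bmu),\hat\bu\bigr),\qquad
\tilde\omega=\bigl(\varphi(\sigma\bx),\varphi(\sigma\bmu),\hat\bu\bigr).
\]
Both triples lie in $\Omega_h$ because $Q$ and $h_2$ are units of $S$. For all
$r\in S$,
\[
r_\omega(0)=\varphi(r)\quad\text{and}\quad r_{\tilde\omega}(0)=\varphi(\sigma r),
\]
since this holds for the variables. As $\sigma$ fixes every $D^j(g_i/Q)$, the
outputs of $\omega$ and $\tilde\omega$ have the same Taylor series, so they
coincide. Finally, $\varphi(v)\neq0$ says that $\omega$
satisfies~\eqref{eq:generic} and that $h(\omega)\neq h(\tilde\omega)$. Thus $h$
is not identifiable.
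\end{proof}

\begin{remark}
Nonvanishing on a product of open sets, which Lemma~\ref{lem:product} provides,
is also a step in \cite[Section~3]{HOPY}. A related separation of the inputs,
for differential subfields in place of ideals, is \cite[Theorem~4.1]{DPR}. The
commutator identity is standard in the formal calculus of variations. The second
half of the proof above adapts the classical argument that, in characteristic
zero, a rational function constant on the generic fibers of a map comes from the
image.
\end{remark}

\section{Comparing identifiability and IO-identifiability}\label{sec:compare}

Let $\CC\subset L\subset K$ be a field and $(e_i)$ any basis of $K$ over $L$.
Every $p\in K\{\by,\bu\}$ is uniquely a finite sum
\[
p=\sum_i e_ip_i,\qquad p_i\in L\{\by,\bu\}.
\]
We call the $p_i$ the \emph{coordinates} of $p$. The following observation is
classical in the theory of fields of definition (cf.\
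\cite[Chapter~III, \S2]{Lang}). It is used in the context of identifiability in
\cite[Section~5]{OPPS22} to compare transcendence degrees.

\begin{lemma}\label{lem:coord}
An ideal of $K\{\by,\bu\}$ is defined over $L$ if and only if it contains the
coordinates of each of its elements.
\end{lemma}

\begin{proof}
If the ideal has generators $r_j\in L\{\by,\bu\}$ and $p=\sum_j s_jr_j$, then
$p_i=\sum_j(s_j)_i\,r_j$ lies in the ideal. Conversely, if the ideal contains
the coordinates of its elements, then these coordinates generate it.
\end{proof}

\subsection{Identifiable $\implies$ IO-identifiable}

\begin{theorem}[{\cite[Theorem~4.2]{OPT}}]\label{thm:implies}
Every identifiable $h\in\CC(\bmu)$ is IO-identifiable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion}, $hq-w\in J$ for some
$q,w\in\CC\{\by,\bu\}$ with $q\notin J$. If $h\notin k$, extend $1,h$ to a basis
of $K$ over $k$. Then $q$ is a coordinate of $hq-w$, so $q\in J$ by
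Lemma~\ref{lem:coord}, a contradiction.
\end{proof}

\subsection{A condition for IO-identifiable $\implies$ identifiable}

As in~\cite{OPT}, the model \emph{has no rational first integrals} if every
$c\in\F$ with $Dc=0$ lies in $K$.

\begin{theorem}[{\cite[Theorem~4.7]{OPT}}]\label{thm:converse}
If $\Sigma$ has no rational first integrals, then $h\in\CC(\bmu)$ is
identifiable if and only if it is IO-identifiable.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion}, the identifiable elements of $K$ form the
field $L=\E\cap K$, and $L\subset k$ by Theorem~\ref{thm:implies}. It remains to
show that $J$ is defined over $L$.

Choose a maximal family $(e_i)$ of elements of $K$ that is linearly independent
over $\E$. Every $c\in K$ is then a finite sum $\sum c_ie_i$ with $c_i\in\E$.
Applying $D$ gives $\sum(Dc_i)e_i=0$. Hence $Dc_i=0$, and $c_i\in L$ by the
hypothesis. So $(e_i)$ is a basis of $K$ over $L$.

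If $p=\sum e_ip_i\in J$, then $\sum e_i\bar p_i=0$ with $\bar p_i\in\E$. Hence
every $\bar p_i$ is zero, that is, $p_i\in J$. By Lemma~\ref{lem:coord}, $J$ is
defined over $L$.
\end{proof}

\begin{remark}
The differentiation step is the classical linear disjointness of a differential
field from the constants of an extension \cite[Chapter~II, \S1]{Kolchin}. The
hypothesis was applied only to elements of $\E$, so first integrals outside $\E$
do no harm. For instance, the model $x_1'=-\mu x_1$, $x_2'=\mu x_1$, $y=x_1$ has
the first integral $x_1+x_2$. The proof still applies to it, because the
constants of $\E=\CC(\mu,x_1)$ are $\CC(\mu)$.
\end{remark}

\section{IO-identifiability and characteristic sets}\label{sec:char}

\subsection{Preliminaries on characteristic sets}

Fix a \emph{ranking}, that is, a total order on the variables $y_i^{(j)}$ and
$u_i^{(j)}$ such that $z<z'$ for all $z$, and $z_1<z_2$ implies $z_1'<z_2'$.

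\begin{definition}[Characteristic sets]\leavevmode
\begin{itemize}
\item The \emph{leader} of $A\in K\{\by,\bu\}\setminus K$ is the highest
variable $z$ occurring in $A$. If $d=\deg_zA$, then the \emph{rank} of $A$ is
$(z,d)$, its \emph{initial} is the coefficient of $z^d$, and its
\emph{separant} is $\partial A/\partial z$. Ranks are ordered
lexicographically.
\item A polynomial is \emph{reduced} with respect to $A$ if it involves no
proper derivative of $z$ and has degree less than $d$ in $z$. A subset of
$K\{\by,\bu\}\setminus K$ is \emph{autoreduced} if each of its elements is
reduced with respect to all the others.
\item Autoreduced sets are compared lexicographically by their increasing lists
of ranks, a proper extension of a list counting as lower. A
\emph{characteristic set} of $J$ is a lowest autoreduced subset of~$J$.
\end{itemize}
\end{definition}

We need Ritt's pseudo-division and the basic property of characteristic sets
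\cite[Chapter~I, \S\S9--10]{Kolchin}:
\begin{enumerate}[leftmargin=.5in]
\item[(F3)] Let $\cC$ be a characteristic set of $J$. For every
$p\in K\{\by,\bu\}$, there is a product $H$ of powers of initials and separants
of $\cC$ such that $Hp$ is congruent modulo $[\cC]$ to a polynomial reduced with
respect to $\cC$. The only element of $J$ reduced with respect to $\cC$ is zero.
\end{enumerate}

\begin{definition}[Monic characteristic presentation, {\cite[Definition~5.4]{OPT}}]
\label{def:pres}
Let $\cC$ be a characteristic set of $J$, and let $N$ be the set of variables
that are not leaders of elements of $\cC$. Then $\cC$ is a \emph{monic
characteristic presentation} of $J$ if, for every $A\in\cC$,
\begin{enumerate}[(i)]
\item the initial of $A$ lies in $K[N]$;
\item $A$ has no factor in $K[N]\setminus K$;
\item some coefficient of $A$ equals $1$.
\end{enumerate}
\end{definition}

\subsection{Generators of the field of IO-identifiable functions}

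\begin{theorem}[{\cite[Corollary~5.7]{OPT}}]\label{thm:charset}
The coefficients of any monic characteristic presentation $\cC$ of $J$ generate
$k$ over $\CC$.
\end{theorem}

\begin{proof}
Let $L$ be the field generated by these coefficients over $\CC$.

\emph{Proof of $k\subset L$.} Take coordinates in any basis of $K$ over $L$, and
let $p\in J$. By (F3), $Hp\in[\cC]$ for a product $H\in L\{\by,\bu\}$ of
initials and separants. These factors are nonzero and reduced, so they lie
outside the prime ideal $J$, and so does $H$. The ideal $[\cC]$ is defined over
$L$, so Lemma~\ref{lem:coord} gives
\[
Hp_i=(Hp)_i\in[\cC]\subset J.
\]
Hence $p_i\in J$ for all $i$, and $J$ is defined over $L$ by the same lemma.

\emph{Proof of $L\subset k$.} Take coordinates in a basis of $K$ over $k$ with
$e_0=1$. Let $A\in\cC$ have rank $(z,d)$ and initial $P$. By
Lemma~\ref{lem:coord}, $A_0\in J$, so
\[
\Delta=PA_0-P_0A\in J.
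\]
Passing to a coordinate creates no new monomials, and by~(i) neither $P$ nor
$P_0$ involves a leader. So $\Delta$ involves only variables of $A$, and its
degree in each leader is at most that of $A$. Its coefficient of $z^d$ is
$PP_0-P_0P=0$. Thus $\Delta$ is reduced with respect to $\cC$, and $\Delta=0$
by~(F3).

By (i) and (ii), $A$ and $P$ are coprime, so $PA_0=P_0A$ implies that $A$
divides $A_0$. Since $\deg A_0\leqslant\deg A$, we have $A_0=cA$ with $c\in K$.
A monomial with coefficient $1$ in $A$ also has coefficient $1$ in $A_0$, so
$c=1$ by~(iii). Therefore $A=A_0\in k\{\by,\bu\}$.
\end{proof}

\begin{example}[{\cite[Example~2.14]{HOPY}}]
Consider the model
\[
x'=0,\qquad y_1=x,\qquad y_2=\mu x+\mu^2.
\]
Since $J\cap K[y_1]=0$, the set $\{y_1',\ y_2-\mu y_1-\mu^2\}$ is a monic
characteristic presentation of $J$ for any ranking with $y_1<y_2$. By
Theorem~\ref{thm:charset}, $\mu$ is IO-identifiable. The substitution
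$\mu\mapsto-x-\mu$ fixes $\E=\CC(x,\mu x+\mu^2)$ and moves $\mu$, so $\mu$ is
not identifiable by Proposition~\ref{prop:criterion}. Here $x\in\E$ is a first
integral, which shows that the hypothesis of Theorem~\ref{thm:converse} cannot
be dropped.
\end{example}

\end{document}
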